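# A Sign-Free Stochastic Liouville Equation With Quantum Memory Independent of Friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stochastic Liouville equation is derived whose trajectories are normalized quantum states, so that its statistical error is bounded uniformly in time. For an Ohmic bath with Drude cutoff it reproduces $n$ steps of the Feynman–Vernon dynamics to trace-norm error $\varepsilon$ with an auxiliary space of dimension $O(n^{5/2}/\varepsilon^2)$. This bound is independent of the friction, the temperature and the system, whose coupling operator may be unbounded. Sub-Ohmic baths obey a similar bound. At fixed positive temperature and time step a polylogarithmic dimension suffices, while at zero temperature a power of the time is necessary. As an application, the continuous-time dynamics of a particle in a double well is obtained in polynomial time at any friction and temperature.

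---

Friction on a quantum coordinate governs tunneling in solids and circuits, reaction rates in solution, and the loss of coherence in small devices [1,2]. The hardest regime combines strong friction, low temperature and long times. There one must evaluate the Feynman–Vernon path integral together with its long-ranged self-interaction.

Stockburger and Mak [3] replaced this self-interaction by a real noise force in a Liouville equation (SLED). They observed that the statistical error leveled off and inferred a cost linear in time. Their trajectories need not be positive, however, and an example below shows that the observation fails in general. For the later equations with complex noise, the variance is found to grow exponentially [4]. Hierarchies of pure states [5] and tensor networks [6] keep the memory in an auxiliary space, whose size then decides the cost.

The known bounds on this size concern bounded coupling operators. For a spin in a zero-temperature Ohmic bath, Vilkoviskiy and Abanin [7] obtained a bond dimension $\sim t^4/\varepsilon^2$, and left complete positivity and sub-Ohmic baths open. Polylogarithmically many modes represent a smooth bath [8]. For bounded impurities in such baths at any temperature, Trowbridge [9] gives a running time $2^{O(\log^3(t/\varepsilon))}$. We know of no polynomial bound for the problem of Ref. [3], a particle in an anharmonic potential.

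In this Letter we obtain such a bound by compressing an object that the system cannot influence. The bath is rewritten exactly as a row of entangled measurement pointers, with classical noise and feedback. Stronger friction sharpens all pointers by a common factor and leaves their entanglement unchanged. We prove that this entanglement grows only logarithmically, so that one matrix product approximation of the pointers serves every system at every friction.

Entangled pointers were introduced by Diósi [10] for real bath correlations. He also remarked that feedback could supply the imaginary part. Splitting off classical noise before a matrix product approximation is used in boson sampling [11]. The new elements here are the entanglement estimate, the resulting uniform bounds, and their converse.

We set $\hbar=k_B=1$ and measure frequencies in units of the bath cutoff. The Caldeira–Leggett Hamiltonian is $H=H_S+H_B-qX$, where $X$ is the force of the harmonic bath $H_B$. The spectral density is

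$$J(\omega)=\frac{\eta\,\omega^s}{(1+\omega^2)^b},\qquad 0<s\le1\le b, \tag{1}$$

and $s=b=1$ is Ohmic friction with Drude cutoff. The counterterm $\mu q^2/2$, with $\mu=\frac2\pi\int_0^\infty J\,d\omega/\omega$, is included in $H_S$. The bath starts at temperature $T$, uncorrelated with the system. Its correlation function is

$$C_T(t)=\frac1\pi\int_0^\infty d\omega\,J(\omega)\Big[\coth\frac{\omega}{2T}\cos\omega t-i\sin\omega t\Big].$$

Rotating the integration ray by $\pi/4$ shows that $C_0$ is integrable and $|C_0(t)|\lesssim|t|^{-1-s}$. The difference $C_T-C_0$ is real, bounded and positive definite.

Divide $[0,t]$ into $n$ intervals $I_j$ of length $\delta$, with $t\ge1\ge\delta$. In step $j$ we evolve with $H_B-q_jX$ for a time $\delta$ and then apply a system unitary $U_j$. The usual choice is $q_j=q$ and $U_j=e^{-iH_S\delta}$. By a *system* we mean any Hilbert space, initial state, self-adjoint operators $q_j$ and unitaries $U_j$. This includes driving and, through ancillas, intermediate measurements.

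The reduced state $\rho_j$ after step $j$ is a sum over pairs of paths $q,q'\in\mathbb R^n$ with the influence functional [1]

$$F[q,q']=\exp\big(-\tfrac12y^TK_Ty+iy^TL\bar q\big),\qquad y=q-q',\quad\bar q=\tfrac12(q+q'). \tag{2}$$

Here $(K_T)_{jk}$ is the integral of $\operatorname{Re}C_T(t'-t'')$ over $I_j\times I_k$. The lower triangular matrix $L$ is formed in the same way from $-2\theta(t'-t'')\operatorname{Im}C_0(t'-t'')$. We write $K=K_0$. Positivity of the correlation function gives

$$K_T\ge K,\qquad K-\tfrac i2(L-L^T)\ge0. \tag{3}$$

We now decompose $F$. For a complex symmetric matrix $Z=Z'+iZ''$ with $Z'>0$, let $\phi_Z(x)\propto\exp(-\frac12x^TZx)$ be the normalized wave function of $n$ pointers. Put $G=Z''+L$, and call $Z$ *admissible* if

$$\begin{pmatrix}2K_T-Z'&G\\G^T&Z'\end{pmatrix}\ge0. \tag{4}$$

Equivalently, $N=K_T-\frac12Z'-\frac12GZ'^{-1}G^T\ge0$.

**Lemma 1.** *Let $Z$ be admissible, and let $\xi$ be a centered real Gaussian vector with covariance $N$. Then*

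$$F[q,q']=\mathbb E_\xi\int d^nx\;\phi_Z(x-q)\,\phi_Z(x-q')^*\,e^{iy^T(Lx+\xi)}. \tag{5}$$

*The matrix $Z_0=K-\frac i2(L+L^T)$ is admissible at every temperature.*

*Proof.* Substitute $x=\bar q+u$. The two wave functions multiply to $|\phi_Z(u)|^2\exp(-\frac14y^TZ'y+iy^TZ''u)$. Under $|\phi_Z|^2$ the vector $u$ has covariance $\frac12Z'^{-1}$. Averaging over $u$ and $\xi$ therefore leaves

$$\exp\big[iy^TL\bar q-\tfrac14y^T(Z'+GZ'^{-1}G^T+2N)y\big],$$

which is (2). For $Z_0$ we have $G=\frac12(L-L^T)$. The matrix in (4) is then the real form of the Hermitian matrix in (3), plus $2(K_T-K)$ in the upper block. ∎

Equation (5) describes a physical process. In step $j$ the system shifts pointer $j$ by $q_j$, the pointer is read, and the system receives the kick $(Lx+\xi)_j$. This kick depends only on readings already made, because $L$ is lower triangular. The process reproduces every $\rho_j$. For $q_j$ with finite spectrum this follows term by term from (5). The general case follows by approximating $q_j$ with finite-valued functions of $q_j$, since all step unitaries then converge strongly.

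To obtain an algorithm, replace $\phi_Z$ by a matrix product $A_n(x_n)\cdots A_1(x_1)$. Its matrices have size at most $D$ and satisfy $\int A_j^\dagger A_j\,dx=1$. The state $\sigma_j$ of the system and a $D$-dimensional memory then obeys

$$\sigma_j=\frac{M_j\sigma_{j-1}M_j^\dagger}{\operatorname{Tr}M_j\sigma_{j-1}M_j^\dagger},\qquad M_j=U_j\,e^{i(Lx+\xi)_jq_j}A_j(x_j-q_j). \tag{6}$$

The reading $x_j$ is drawn with the denominator as its probability density.

Every $\sigma_j$ is a density matrix, and pure states stay pure. The mean of a bounded observable $O$ over $\mathcal N$ trajectories thus has standard error at most $\|O\|/\sqrt{\mathcal N}$ **at all times**. It remains to bound $D$.

**Theorem 1.** *Let $0<\varepsilon\le\frac12$. One can choose $Z$ and the $A_j$, without reference to the system, so that*

$$\|\rho_j-\mathbb E\operatorname{Tr}_{\rm mem}\sigma_j\|_1\le\varepsilon$$

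*for every system and every $j\le n$, with the following dimensions.*

*(a) For all $\eta>0$ and $T\ge0$,*

$$D\le c\,\frac{n^\kappa}{\varepsilon^2},\qquad\kappa=1+\frac b4(2b-s+1)\Big[1+\frac2{s(2b-s)}\Big], \tag{7}$$

*where $c$ depends only on $s$ and $b$. For the Ohmic Drude bath, $\kappa=5/2$.*

*(b) For fixed $T>0$ and $\delta$, one has $D\le[c\ln(n/\varepsilon)]^\ell$, where $c$ and $\ell$ are independent of $\eta$, $n$ and $\varepsilon$. Above a temperature depending only on $s,b,\delta$, the choice $D=1$ is exact.*

*The $A_j$ are computed in a number of operations polynomial in $n$ and $D$.*

We count real arithmetic operations. The integrals in (2), matrix diagonalization at polynomial cost, and inversion of an explicit distribution function are treated as exact. A trajectory needs $nD$ one-step propagations of a system wave function, the memory updates in (6), and $O(n^2)$ scalar operations for the kicks. In case (b) the number of propagations is thus linear in $n$ up to a polylogarithm.

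The proof uses the normal form of a pure Gaussian state [12]. Across any cut of the pointer row, local Gaussian unitaries turn $\phi_Z$ into vacua and two-mode squeezed states with parameters $r_i\ge0$. The Schmidt vectors are Fock states with weights

$$p_{\mathbf k}=\prod_i(1-\tanh^2r_i)\tanh^{2k_i}r_i,\qquad\text{so that}\quad\sum_{\mathbf k}\sqrt{p_{\mathbf k}}=e^{\sum_ir_i}. \tag{8}$$

The first step adapts the standard truncation argument [13].

**Lemma 2.** *Suppose $Z$ is admissible and, at every cut, the $D$ largest weights sum to at least $1-\varepsilon^2/4n$. Then the error bound and the construction cost in Theorem 1 hold.*

*Proof.* Write $\phi=\phi_Z$. Let $\Pi_j$ project pointers $j+1,\dots,n$ onto the retained Schmidt vectors of cut $j$. The vectors $e_j=\phi-\Pi_j\cdots\Pi_1\phi$ satisfy

$$e_j=(1-\Pi_j)\phi+\Pi_je_{j-1},$$

and the two terms are orthogonal. Hence $\tilde\phi=\Pi_{n-1}\cdots\Pi_1\phi$ has $\|\phi-\tilde\phi\|^2\le\varepsilon^2/4$. After normalization, the two pure states differ by at most $\varepsilon$ in trace norm. For any system, the state after step $j$ is the image of the pointer state under a channel. Channels contract the trace norm, which gives the error bound.

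We have $\tilde\phi=a_n(x_n)\cdots a_1(x_1)$. The entries of $a_j$ are overlaps, over $x_{j+1},\dots,x_n$, of retained vectors of cuts $j$ and $j-1$. Their generating function in the occupation numbers is the exponential of a quadratic form. Differentiating it gives a Hermite recursion with $O(n)$ terms per entry [11,14].

Lowering an occupation raises the weight (8). The recursion therefore stays within the retained sets, and every retained total occupation is below $D$. So $a_j(x)$ is a Gaussian times a matrix polynomial of degree below $2D$.

Finally put $Q_n=1$, $Q_{j-1}=\int a_j^\dagger Q_ja_j\,dx$ and $A_j=Q_j^{1/2}a_jQ_{j-1}^{-1/2}$, restricting to supports. These matrices are normalized as required and multiply to $\tilde\phi/\|\tilde\phi\|$. All integrals are Gaussian moments. ∎

Next we bound the $r_i$. At a given cut, let $Z'_1,Z'_2$ be the diagonal blocks of $Z'$, and let $Z_{21}$ be the off-diagonal block of $Z$. Define

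$$B=Z_2'^{-1/2}Z_{21}Z_1'^{-1/2},\qquad\mathcal I=\ln\frac{\det Z_1'\det Z_2'}{\det Z'}=-\sum_i\ln(1-c_i^2),$$

where the $c_i<1$ are the singular values of $\operatorname{Re}B$.

**Lemma 3.** *At most $\operatorname{rank}Z_{21}$ of the $r_i$ are nonzero, and $\sinh2r_i\le\|Z'^{-1}\|\,\|Z_{21}\|$. Moreover,*

$$2\sum_ir_i\le\tfrac32\|B\|_1+\tfrac12\mathcal I. \tag{9}$$

*Proof.* Let $P$ reverse the sign of the pointers after the cut. The state $\phi_Z$ is annihilated by the canonical operators $(2Z')^{-1/2}(Zx+ip)$, and $\phi_{PZP}$ by their reflections. The matrix of commutators between the two families is

$$-Z'^{-1/2}YZ'^{-1/2}P,\qquad Y=\tfrac12(Z-PZP)P.$$

Its singular values are unchanged by Gaussian unitaries and by a change of orthonormal annihilators. In the normal form, the reflection sends $r_i$ to $-r_i$, and the nonzero singular values are $\sinh2r_i$, each taken twice. The matrix $Y$ has only the blocks $Z_{21}$ and $-Z_{21}^T$. This proves the first two claims.

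Now write $Z'^{-1/2}YZ'^{-1/2}=SY_0S^T$ with $S=Z'^{-1/2}(Z_1'\oplus Z_2')^{1/2}$. The singular values of $Y_0$ are those of $B$, each taken twice. The squared singular values of $S$ that exceed one are $(1-c_i)^{-1}$.

By Horn's inequality [15], the product of the $k$ largest singular values of $SY_0S^T$ is at most $\prod_{i\le k}s_i(S)^2s_i(Y_0)$. The function $\operatorname{arsinh}e^u$ is convex and increasing in $u$, so

$$4\sum_ir_i\le\sum_i\operatorname{arsinh}\big[s_i(S)^2s_i(Y_0)\big]\le-\sum_i\ln(1-c_i)+2\|B\|_1.$$

The last step uses $\operatorname{arsinh}(uv)\le\ln u+v$ for $u\ge1$. Since $-\ln(1-c)\le-\ln(1-c^2)+c$ and $\sum_ic_i\le\|B\|_1$, Eq. (9) follows. ∎

*Proof of Theorem 1(a).* Take $Z=Z_0$. Changing $\eta$ only dilates each pointer, so we set $\eta=1$. Constants below depend only on $s$ and $b$. Identify $f\in\mathbb C^n$ with the step function equal to $f_j$ on $I_j$, and write $\hat f(\omega)=\int f(t')e^{i\omega t'}dt'$. Then

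$$f^\dagger Kf=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,J(|\omega|)\,|\hat f(\omega)|^2. \tag{10}$$

We first add a floor to the spectrum. For $|\omega|\le\pi/\delta$,

$$|\hat f(\omega)|\ge\frac{2\delta}\pi\Big|\sum_jf_je^{i\omega j\delta}\Big|. \tag{11}$$

The squared modulus of the sum is at most $n|f|^2$, and its integral over this interval is $2\pi|f|^2/\delta$. At least half of that integral therefore comes from $|\omega|\ge\pi/2t$. There $1/n\le|\omega|\le\pi n$, so $J\gtrsim n^{s-2b}$. Hence

$$K\ge n\gamma\delta,\qquad\gamma=c\,n^{-(2b-s+1)}.$$

Replacing $J(|\omega|)$ in (10) by $w(\omega)=J(|\omega|)+\gamma$ gives $\tilde K=K+\gamma\delta$, with $K\le\tilde K\le(1+1/n)K$. Form $\tilde{\mathcal I}$ and $\tilde B$ with $\tilde K$ in place of $Z'$, keeping $Z_{21}$ unchanged. Then

$$\mathcal I\le\tilde{\mathcal I}+1,\qquad\|B\|_1\le(1+1/n)\|\tilde B\|_1. \tag{12}$$

Move the cut to time zero. The singular values entering $\tilde{\mathcal I}$ are the cosines of the principal angles between past and future step functions, in the inner product with weight $w$. So $\tilde{\mathcal I}$ increases when either subspace is enlarged.

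The Laguerre functions, with transforms $(\omega-i)^k/(\omega+i)^{k+1}$, span the future for $k\ge0$ and the past for $k<0$. Up to normalization, their Gram matrix is Toeplitz. Its symbol is $w$, regarded as a function of $(\omega-i)/(\omega+i)$ on the unit circle.

Let $l_k$ be the Fourier coefficients of $\ln w$ on that circle, and let $\mathcal D_m$ be the $m\times m$ Toeplitz determinant. The strong Szegő theorem [16] states that $d_m=\ln\mathcal D_m-ml_0$ is nonnegative and increases to $\sum_{k\ge1}k|l_k|^2$. With $m$ Laguerre functions on each side, the analogue of $\tilde{\mathcal I}$ equals $2d_m-d_{2m}\le d_m$. Because $w$ is bounded above and below, step functions are limits of their Laguerre expansions in the weighted norm. Thus $\tilde{\mathcal I}\le\sum_{k\ge1}k|l_k|^2$.

This sum is $1/4\pi$ times the Dirichlet energy of the harmonic extension of $\ln w$. That energy is conformally invariant and minimal among all extensions. The trial extension $\ln w(|z|)$ to the half plane gives

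$$\tilde{\mathcal I}\le\frac14\int_0^\infty\omega\,(\partial_\omega\ln w)^2\,d\omega\le\frac b2\ln(1+1/\gamma). \tag{13}$$

For the last step, note that $J\le1$ has a single maximum. We have $|\omega\partial_\omega\ln w|\le s$ where $J$ rises and $|\omega\partial_\omega\ln w|\le2b-s$ where it falls. On each part, $\ln w$ varies by at most $\ln(1+1/\gamma)$.

To bound $\|\tilde B\|_1$, take step functions $f$ in the past and $g$ in the future. Let $\check f,\check g$ be their Laplace transforms in $|t'|$. The entries of $Z_{21}$ are integrals of $C_0(t'-t'')$, so

$$g^TZ_{21}f=\frac1\pi\int_0^\infty d\omega\,J(\omega)\,\check g(i\omega)\,\check f(i\omega).$$

The transforms are entire and $O(1/|\lambda|)$ for $\operatorname{Re}\lambda\ge0$. We may therefore rotate to the ray $\lambda=i\omega=\nu e^{i\vartheta}$ with $\vartheta=1/4$, on which $|J|=\nu^s/|1-\lambda^2|^b$. This writes $\tilde B$ as an integral of rank-one operators.

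Let $\Omega$ be the outer function in the right half plane with $|\Omega(i\omega)|^2=w(\omega)$. The point-evaluation bound in the Hardy space $H^2$, applied to $\Omega\check g$, gives

$$|\check g(\lambda)|^2\le\frac{g^\dagger\tilde Kg}{2\operatorname{Re}\lambda\,|\Omega(\lambda)|^2},$$

and likewise for $f$.

Here $\ln|\Omega(\lambda)|^2$ is the Poisson average of $\ln w$. Write $w=v/(1+\omega^2)^b$ with $v=|\omega|^s+\gamma(1+\omega^2)^b$. The Poisson averages of $\ln|\omega|$ and $\ln(1+\omega^2)$ are $\ln\nu$ and $\ln|1+\lambda|^2$. Since $\ln v$ is convex in $\ln|\omega|$, Jensen's inequality yields $|\Omega(\lambda)|^2\ge v(\nu)/|1+\lambda|^{2b}$. Therefore

$$\|\tilde B\|_1\le\frac1{2\pi\cos\vartheta}\int_0^\infty\frac{d\nu}\nu\,\Big|\frac{1+\lambda}{1-\lambda}\Big|^b\frac{J(\nu)}{w(\nu)}\le\frac{b\,\ln(1+1/\gamma)}{\pi\cos\vartheta\;s(2b-s)}+O(1). \tag{14}$$

The second step uses $|(1+\lambda)/(1-\lambda)|^b=1+O(\min(\nu,1/\nu))$ and $J(\nu)\le\min(\nu^s,\nu^{s-2b})$.

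Because $3<\pi\cos\frac14$, Eqs. (9) and (12)–(14) give

$$2\sum_ir_i\le(\kappa-1)\ln n+O(1)$$

at every cut. By (8), every discarded weight satisfies $\sqrt p\le e^{\sum r_i}/D$. The discarded weights thus sum to at most $e^{2\sum r_i}/D$, and Lemma 2 gives (7). ∎

*Proof of Theorem 1(b).* The thermal spectrum $2J(\omega)/(e^{\omega/T}-1)$ has a positive lower bound on $(0,\pi/\delta]$, since $s\le1$. By (11), $K_T-K\ge2g$ for a number $g>0$ that is proportional to $\eta$ and independent of $n$.

The matrix $Z_0$ is Toeplitz with summable entries. Choose $\ell$ so that the absolute values of its entries beyond distance $\ell$ sum to at most $g/2$ along any row. Delete those entries and add $g$ to the diagonal, obtaining $Z$.

The addition makes the matrix (4) at least $g$. The deletion changes that matrix by at most $g$ in norm. Hence $Z$ is admissible, and $Z'\ge g/2$.

At each cut $\operatorname{rank}Z_{21}\le\ell$. By Lemma 3 there are at most $\ell$ nonzero $r_i$, all below a constant $r_*$ independent of $n$ and $\eta$. Keeping the occupations $k_i<k$ discards weight at most $\ell\tanh^{2k}r_*$. So $k=O(\ln(n/\varepsilon))$ and $D=k^\ell$ suffice in Lemma 2.

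Finally, $\|L\|\le2\delta\int_0^\infty|C_0|$, whereas (11) gives $K_T\ge c\eta T$ at fixed $\delta$. Once $K_T\ge\|L\|$, the product state with $Z=\|L\|\cdot1$ is admissible. This is an ordinary measurement-and-feedback model of the type in Ref. [17]. ∎

One may ask whether a better decomposition removes the power law at $T=0$. Consider any scheme whose step $j$ applies a quantum instrument followed by $U_j$. Let the Kraus operators be $D\times D$ matrix-valued functions of $q_j$. They may depend in any way on the earlier outcomes, but not on the system. Classical memory is therefore unlimited, and Eq. (6) is one such scheme.

**Theorem 2.** *At $T=0$, any such scheme with final trace-norm error at most $\frac12$ for every system has $D\ge c\,t^{\kappa'}$. The constants $c,\kappa'>0$ are independent of $\eta$ and $\delta$.*

The proof extracts vacuum entanglement from the bath [18] on many time scales at once. Earlier work gives witnesses for the presence of quantum memory, and dimension bounds in which classical memory is also counted [19].

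*Proof.* Rescaling $q_j$ lets us set $\eta=1$. Put time zero at the middle cut. For a complex test function $h$, let $X(h)=\int h(t')X(t')\,dt'$ and

$$n_\pm(h)=\frac1\pi\int_0^\infty J(\omega)\,|\hat h(\pm\omega)|^2\,d\omega.$$

Then $\langle X(h)^\dagger X(h)\rangle=n_+(h)$ and $[X(h),X(h)^\dagger]=n_-(h)-n_+(h)$.

First take $J=\omega^s$. A modulated bump gives $g\in C_c^\infty(0,\infty)$ with $n_+(g)-n_-(g)=1$. The transforms of functions in $C_c^\infty(-\infty,0)$ are dense in $L^2((0,\infty),\omega^sd\omega)$. Indeed, an orthogonal vector would give a positive-frequency distribution vanishing on a half line, and such a distribution is zero.

We can therefore choose $f\in C_c^\infty(-\infty,0)$ so that $h=f+g$ has $n_+(h)<1/32$. Adding to $f$ a bump of large negative frequency also ensures $n_-(h)>n_+(h)$.

For $\Lambda>1$, let $h_k=f_k+g_k$ be the step function obtained by sampling $\Lambda^{-k(1-s)/2}h(t'/\Lambda^k)$. The dilation preserves $n_\pm$ for the pure power law. The sampling error has squared $L^2$ norm $O(\Lambda^{k(s-2)})$, and the spectrum (1) is bounded. As $k\to\infty$, the values $n_\pm(h_k)$ and $n_\pm(g_k)$ for the actual bath thus approach those just chosen. We use $m=\ln t/\ln\Lambda-O(1)$ consecutive large values of $k$ that fit into the time interval.

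For each $k$ introduce four probe coordinates $Q_a$, with momenta $P_a$. Their real coupling profiles $u_a$ are the real and imaginary parts of $f_k$ and $g_k$. Set $q_j=\sum_au_{a,j}Q_a$ and $U_j=1$. Each probe starts in a centered Gaussian wave packet with $\langle P_a^2\rangle=1/128$. The exact Heisenberg evolution is

$$Q_a\to Q_a,\qquad P_a\to P_a+X(u_a)+\sum_{a'}(u_a^TLu_{a'})\,Q_{a'}.$$

Write $h_k=\sum_{a\in k}e_au_a$ with $e_a\in\{1,i\}$, and define an operator on the probes of scale $k$:

$$O_k=\sum_{a\in k}\big[e_aP_a-(h_k^TLu_a)\,Q_a\big].$$

It evolves into

$$\sum_{a\in k}e_aP_a+X(h_k)+\sum_{a\notin k}(h_k^TLu_a)\,Q_a.$$

For large $\Lambda$, the supports at scales $k\ne l$ are separated by a distance of order $\Lambda^{\max(k,l)}$. Their $L^1$ norms are $O(\Lambda^{k(1+s)/2})$ and $O(\Lambda^{l(1+s)/2})$. The decay of $C_0$ then makes the coefficients in the last sum $O(\Lambda^{-|k-l|(1+s)/2})$.

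Fixing $\Lambda$ large, we obtain $\langle O_k^\dagger O_k\rangle\le1/8$ in the exact final state. By Markov's inequality, $\sum_kO_k^\dagger O_k\le m/4$ with probability at least $1/2$. In the simulated state this probability is at least $1/4$. For any $\tau>0$, the simulated state therefore satisfies

$$\langle W\rangle\ge\tfrac14e^{-\tau m/4},\qquad W=\prod_ke^{-\tau O_k^\dagger O_k}. \tag{15}$$

For an upper bound, split $O_k$ into its parts on the early and late probes. Evaluating the commutators with the causal matrix $L$ gives

$$O_k=\sqrt{\chi_k+\chi_k'}\;\alpha_k+\sqrt{\chi_k'}\;\beta_k^\dagger,$$

where $\alpha_k$ and $\beta_k$ are canonical annihilators on the early and late probes. Here $\chi_k=n_-(h_k)-n_+(h_k)$ tends to a positive constant, and $\chi_k'=n_+(g_k)-n_-(g_k)\to1$.

For a single mode $d$, the operator $z^{d^\dagger d}$ with $|z|<1$ has Weyl symbol $(1+\nu)e^{-2\nu|d|^2}$, where $\nu=(1-z)/(1+z)$. Apply this to $d=O_k/\sqrt{\chi_k}$ and $z=e^{-\tau\chi_k}$. Transposition $\Gamma$ of the late probes replaces $\beta_k^\dagger$ by $\beta_k$ in the symbol. The result is again a one-mode Gaussian, with $\nu'=\nu(1+2\chi_k'/\chi_k)$ in the exponent. Its operator norm is $(1+\nu)/(1+\nu')$. Hence, for a small fixed $\tau$,

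$$\|W^\Gamma\|=\prod_k\Big[1+(1-e^{-\tau\chi_k})\frac{\chi_k'}{\chi_k}\Big]^{-1}\le e^{-\tau m/2}.$$

For each record of outcomes, the early probes are connected to everything later only through the $D$-dimensional memory. The simulated state is thus a mixture of states of Schmidt rank at most $D$, with the final memory counted on the late side. Its partial transpose has trace norm at most $D$ [20], so $\langle W\rangle\le De^{-\tau m/2}$. Comparison with (15) gives $D\ge\frac14e^{\tau m/4}$, a positive power of $t$. ∎

We now turn to the two examples of Ref. [3]. The damped harmonic oscillator shows why positivity matters. At $T=0$, a SLED trajectory transports the Wigner function along the classical damped flow, which contracts areas by $e^{-\eta t/m}$ for a particle of mass $m$.

A Gaussian initial state then has covariance $\Sigma_t\to0$, with $\det\Sigma_t\propto e^{-2\eta t/m}$. Its center is Gaussian, with a covariance $\Sigma_t'$ that has a positive definite limit. The parity is $\pi$ times the Wigner function at the origin. For a centered initial state its mean square over trajectories is

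$$\frac1{8\sqrt{\det\Sigma_t\,\det(\Sigma_t'+\Sigma_t/2)}},$$

which grows as $e^{\eta t/m}$ while the mean converges. The SLED variance of this bounded observable therefore grows exponentially. In Eq. (6) it never exceeds one.

For the double well $V(q)=q^4/4-q^2$ we can remove the time discretization as well.

**Theorem 3.** *Let $H_S=p^2/2m+V(q)+\mu q^2/2$, where $V$ is continuous and $V(q)\ge c_1q^4-c_2$ with $c_1>0$. Let the initial state have finite energy. For any $\eta>0$ and $T\ge0$, the average of (6) can be brought within $\varepsilon$ of the exact continuous-time $\rho(t)$ in trace norm.*

*The setup and each trajectory take at most $c\,(t/\varepsilon)^a$ operations, where $a$ depends only on $s$ and $b$. The input consists of the low eigenvalues of $H_S$ and the corresponding matrix elements of $q$ and $\rho(0)$.*

*Proof.* Constants may now depend on the model and the initial energy. Shift $V$ so that $V\ge1+c_1q^4$, and purify the initial state. Replace the thermal bath by its vacuum plus a Gaussian force $\zeta$ with covariance $C_T-C_0$. Both $\zeta$ and $\dot\zeta$ have finite variance. Thus $y=1+|\zeta(0)|+\int_0^t|\dot\zeta|$ satisfies $\mathbb Ey^2\lesssim t^2$.

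All Hamiltonians are understood as quadratic forms. Write $X=X_-+X_-^\dagger$, with $\|X_-\Psi\|^2\le\frac\mu2\langle H_B\rangle$, and put $\mathcal E=\langle H_S+H_B\rangle$. Then

$$|\langle qX\rangle|\lesssim\mathcal E^{3/4},\qquad|\langle q\rangle|\lesssim\mathcal E^{1/4},\qquad\frac{d}{dt}\langle H-q\zeta\rangle=-\dot\zeta\langle q\rangle.$$

These relations imply $\mathcal E\lesssim y^{4/3}$ throughout $[0,t]$.

Let $\Pi$ project onto $H_S\le E$, with $E\ge1$. Its rank is $O(E)$, by comparison with an oscillator. The same energy bound holds for the solution $\tilde\Psi$ of the projected equation, started from $\Pi\Psi(0)$. For any vector $\Psi$,

$$\|q(1-\Pi)\Psi\|+\|(1-\Pi)q\Psi\|\lesssim E^{-1/4}\|H_S^{1/2}\Psi\|. \tag{16}$$

For the first term, apply $\|q\psi\|^2\le\|q^2\psi\|\,\|\psi\|$ to $\psi=(1-\Pi)\Psi$. For the second, let $q_R$ be $q$ clipped to $[-R,R]$. Use $|q-q_R|\le q^2/R$ and $\|H_S^{1/2}q_R\Psi\|\lesssim R\|H_S^{1/2}\Psi\|$, with $R=E^{1/4}$.

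Only the coupling fails to commute with $\Pi$, so

$$\Big|\frac d{dt}\langle\Psi|\tilde\Psi\rangle\Big|=\big|\langle(1-\Pi)\Psi|\,q(X+\zeta)\,|\tilde\Psi\rangle\big|\lesssim E^{-1/4}y^2.$$

Here we let $X_-$ act to the right and $X_-^\dagger$ to the left, and use (16). The initial squared error is $O(1/E)$, so $\mathbb E\|\Psi-\tilde\Psi\|^2\lesssim t^3E^{-1/4}$. A cutoff $E=O(t^{12}/\varepsilon^8)$ thus gives trace-norm error at most $\varepsilon/3$.

In the projected system, $\|H_S\|\le E$ and $\|q\|\lesssim E^{1/4}$. In the interaction picture, the time splitting replaces $q(t')$ by its value at the start of each step. This changes it by at most $\Delta=2\delta\|H_S\|\,\|q\|$.

Interpolate linearly between the two couplings and differentiate the influence functional, as in Ref. [21]. Each resulting term is a unitary system–bath evolution with two bounded insertions. The splitting error is therefore at most

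$$4\Delta\|q\|\int_0^t\!\!\int_0^t|C_T(t'-t'')|\,dt'dt''\lesssim\delta E^{3/2}t^2.$$

So $n=O(t^3E^{3/2}/\varepsilon)$ steps give error at most $\varepsilon/3$. Apply Theorem 1(a) with error $\varepsilon/3$. Its bound does not involve $\|q\|$, so $E$, $n$ and $D$ are all bounded by fixed powers of $t/\varepsilon$. ∎

In conclusion, Eq. (6) has a statistical error that is provably bounded in time, for any system, friction and temperature. Its quantum memory is polylogarithmic at fixed positive temperature and time step. At zero temperature it is polynomial, and no scheme of the same kind avoids a power law. For a particle in a potential of at least quartic growth, the method is a polynomial-time algorithm whose exponent does not depend on the friction, the temperature or the potential.

These results are analytical, and no numerical tests are reported. The exponents in Theorems 1 and 2 do not match, and the exponent in Theorem 3 is large. Correlated initial states and zero-temperature baths with exponential cutoff are not covered. Since the admissibility condition (4) is convex in $Z$, a natural next step is to optimize the pointer state within it.

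---

[1] R. P. Feynman and F. L. Vernon, Ann. Phys. (N.Y.) **24**, 118 (1963).

[2] A. O. Caldeira and A. J. Leggett, Physica A **121**, 587 (1983); U. Weiss, *Quantum Dissipative Systems*, 4th ed. (World Scientific, 2012).

[3] J. T. Stockburger and C. H. Mak, J. Chem. Phys. **110**, 4983 (1999), arXiv:cond-mat/9811277.

[4] J. T. Stockburger and H. Grabert, Phys. Rev. Lett. **88**, 170407 (2002); K. Schmitz and J. T. Stockburger, arXiv:1812.05960.

[5] L. Diósi, N. Gisin, and W. T. Strunz, Phys. Rev. A **58**, 1699 (1998); D. Suess, A. Eisfeld, and W. T. Strunz, Phys. Rev. Lett. **113**, 150403 (2014). For thermal fluctuations as a classical force, see R. Hartmann and W. T. Strunz, J. Chem. Theory Comput. **13**, 5834 (2017).

[6] A. Strathearn *et al.*, Nat. Commun. **9**, 3322 (2018); V. Link, arXiv:2610.37012.

[7] I. Vilkoviskiy and D. A. Abanin, arXiv:2307.15592.

[8] Z. Huang, Z. Ding, K. Wang, J. Kaye, X. Li, and L. Lin, arXiv:2603.25708.

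[9] A. Trowbridge, arXiv:2612.39674, Theorem 9.

[10] L. Diósi, Phys. Rev. Lett. **100**, 080401 (2008), with erratum in arXiv:0710.5489; H. M. Wiseman and J. M. Gambetta, Phys. Rev. Lett. **101**, 140401 (2008). As in these works, the conditional state of the system alone is mixed.

[11] C. Oh, M. Liu, Y. Alexeev, B. Fefferman, and L. Jiang, arXiv:2306.03709; see also T. Liu, H.-K. Jin, T. Xiang, and H.-H. Tu, arXiv:2512.10643.

[12] A. Botero and B. Reznik, Phys. Rev. A **67**, 052311 (2003).

[13] F. Verstraete and J. I. Cirac, Phys. Rev. B **73**, 094423 (2006); C. Schön *et al.*, Phys. Rev. Lett. **95**, 110503 (2005).

[14] F. M. Miatto and N. Quesada, Quantum **4**, 366 (2020).

[15] R. Bhatia, *Matrix Analysis* (Springer, 1997), Chaps. II and III.

[16] B. Simon, *Orthogonal Polynomials on the Unit Circle*, Part 1 (AMS, 2005), Chap. 6. The connection with past–future information is classical; see I. A. Ibragimov and Y. A. Rozanov, *Gaussian Random Processes* (Springer, 1978).

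[17] D. Kafri, J. M. Taylor, and G. J. Milburn, New J. Phys. **16**, 065020 (2014).

[18] B. Reznik, Found. Phys. **33**, 167 (2003). The density argument in the proof is the one-particle form of H. Reeh and S. Schlieder, Nuovo Cimento **22**, 1051 (1961).

[19] C. Bäcker, V. Link, and W. T. Strunz, arXiv:2505.13067; H. Wang, arXiv:2612.24026.

[20] G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[21] F. Mascherpa, A. Smirne, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. **118**, 100401 (2017).
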